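\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\oP}{o_{\bP}(1)}
\newcommand{\OP}{O_{\bP}(1)}
\newcommand{\vn}[1]{{|\!|\!|#1|\!|\!|}}

\begin{document}
\title{A short proof of the central limit theorem for the Euler method with irregular drifts}
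\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dareiotis, Gerencs\'er and L\^e proved a central limit theorem for the Euler--Maruyama scheme of an elliptic SDE whose drift has positive H\"older or Sobolev regularity. We give one short proof for both cases. The discretisation error is an additive functional which is nearly antisymmetric in the two endpoints of a step, while the Gaussian density of a step is nearly symmetric. Together with It\^o's formula and Krylov's estimate, this observation replaces stochastic sewing, density bounds for the scheme, and moment bounds for the error. The argument needs no regularity of the drift, so it also gives the central limit theorem for every bounded measurable drift.
\end{abstract}

\section{Introduction}

Let $B$ be a $d$-dimensional Brownian motion, let $x_0\in\R^d$, and let $X$ solve
\begin{equation}\label{sde}
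X_t=x_0+\int_0^tb(X_r)\,dr+\int_0^t\sigma(X_r)\,dB_r,\qquad t\in[0,1].
\end{equation}
With $\kappa(r)=\kappa_n(r)=\lfloor nr\rfloor/n$, its Euler--Maruyama approximation is
\begin{equation}\label{EM}
X^n_t=x_0+\int_0^tb(X^n_{\kappa(r)})\,dr+\int_0^t\sigma(X^n_{\kappa(r)})\,dB_r .
\end{equation}
We study the joint limit in law of
\begin{equation}\label{VnWn}
V^n_t=\sqrt n\,(X_t-X^n_t),\qquad W^n_t=\sqrt{2n}\int_0^t(B_r-B_{\kappa(r)})\otimes dB_r .
\end{equation}
The second process converges to a $d\times d$-dimensional Brownian motion $W$ independent of $B$. For differentiable coefficients, Kurtz and Protter \cite{KP1} and Jacod and Protter \cite{JP} showed that the first converges to the solution of
\begin{equation}\label{eq:V}
dV_t=\nabla b(X_t)V_t\,dt+\big(\nabla\sigma(X_t)V_t\big)\,dB_t+\Sigma(X_t)\,dW_t,\qquad V_0=0.
\end{equation}
Here, summing over repeated indices,
\[
\nabla\sigma\,V=V^{(j)}\D_j\sigma,\qquad
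(\Sigma\,dW)^{(\ell)}=\tfrac1{\sqrt2}\,\D_j\sigma^{(\ell,i)}\sigma^{(j,k)}\,dW^{(k,i)} .
\]

Dareiotis, Gerencs\'er and L\^e \cite{CLT} extended this to elliptic $\sigma$ and drifts of any positive regularity. For H\"older $b$ they read the first term of \eqref{eq:V} as a Young integral, and for Sobolev $b$ they remove it by the transformation of Zvonkin and Veretennikov \cite{Zv,Ver}. Their quadrature estimates combine stochastic sewing, Girsanov's theorem, interpolation, and bounds from \cite{DGL}. Each of the two cases then has its own moment estimates, based on \cite{BDG} and \cite{LL} respectively, and its own compactness and identification argument.

Our aim is a single, shorter proof. After the Zvonkin transformation, the difficulty is to show that integrals of the form
\[
\int_0^tH(r,X^n_{\kappa(r)},X^n_r)\,dr,\qquad H(r,x,y)=g(r,y)\big(f(y)-f(x)\big),
\]
are $o(n^{-1/2})$. Lemma \ref{lem:sym} bounds such an integral, for any $H$, by $n^{-1/2}$ times the size of $H$ plus the size of its symmetrisation. In our case the symmetrisation is a product of two increments:
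\begin{equation}\label{eq:product}
H(r,x,y)+H(r,y,x)=\big(g(r,y)-g(r,x)\big)\big(f(y)-f(x)\big).
\end{equation}
One of $f,g$ always has a weak derivative, so its increment is $O(n^{-1/2})$. The other increment is $o(1)$, simply because translations are continuous in $L_p$. What remains is a linear equation, which we solve by variation of constants. H\"older regularity enters only at the end, to rewrite the limit equation in Young form. The outside results that we use are classical and are stated in the appendix. No result of \cite{CLT,BDG,DGL,LL} is used.

Several ideas are borrowed. Both limit equations, the error decomposition \eqref{eq:Zn} and its linearisation by maximal functions follow \cite{CLT}; for the reduction to a quadrature problem see also \cite{NS,DGL}. Treating the error as the solution of a linear equation goes back to \cite{KP1,JP}. Lemma \ref{lem:IT} is the It\^o--Tanaka trick \cite{FGP} applied to the scheme, and is related to Davie's estimate \cite{Davie} and to the negative Sobolev bounds in \cite{LL}. The use of symmetry and negative norms for additive functionals is familiar from reversible Markov processes \cite{KV}. Altmeyer and Chorowski \cite{AC} obtained quadrature bounds for stationary Markov processes by spectral calculus. Our contribution is Lemma \ref{lem:sym}, which exploits symmetry although the scheme is neither stationary nor reversible, and the short route from it to the theorems.

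\subsection{Notation}
We put $a=\sigma\sigma^*$, $L_0=\frac12a:\nabla^2=\frac12a^{(i,j)}\D_{ij}$, and
\[
h=1/n,\qquad p=2d+2 .
\]
Arrays carry the Euclidean norm. As in \cite{CLT}, $C^0$ consists of the bounded Borel functions, $C^\alpha$ with $\alpha\in(0,1]$ of the bounded $\alpha$-H\"older functions, and $C^2$ of the bounded functions with gradient in $C^1$. Functions in $C^\infty$ are bounded together with all their derivatives, and $C^{\alpha+}$ is the closure of $C^\infty$ in $C^\alpha$.

The norm of $\LL_q=L_q((0,1)\times\R^d)$ is $\|\cdot\|_q$. We set $\WW^k_q=L_q((0,1);W^k_q(\R^d))$, so that $\WW^{-1}_p$ is the dual of $\WW^1_{p'}$, where $1/p+1/p'=1$. The space $W^{1,2}_q$ consists of the $v\in\WW^2_q$ with $\D_tv\in\LL_q$. The subscript ``loc'' refers to the space variable only.

For continuous processes $Y^n$, we write $Y^n=\OP$ if $\sup_{t\le1}|Y^n_t|$ is bounded in probability, and $Y^n=\oP$ if it tends to zero in probability. Constants in $\les$ never depend on $n$ or on the function being estimated. Filtrations are augmented.

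\section{Formulation and main results for H\"older drift}\label{sec:Holder}

The statements of this section are those of \cite[Section 2]{CLT}. They are proved in Section \ref{sec:proofHolder}.

\begin{assumption}\label{asn:sigma}
We have $\sigma\in C^2(\R^d;\R^{d\times d})$ and $a\ge\lambda^2I$ for some $\lambda>0$.
\end{assumption}

\begin{assumption}\label{asn:Holder}
We have $b\in C^{\alpha+}(\R^d;\R^d)$, where $\alpha\in(0,1)$.
\end{assumption}

A solution of \eqref{sde} consists of a filtered probability space, a Brownian motion $B$ of its filtration, and an adapted process $X$ satisfying the equation. By \ref{F:Ver} in the appendix, solutions exist and $X$ is a fixed Borel function of $B$.

\begin{proposition}\label{prop:Q}
Under Assumptions \ref{asn:sigma} and \ref{asn:Holder} there is a unique linear map $Q^X$ from $C^{\alpha+}(\R^d)$ to continuous adapted $\R^d$-valued processes such that $Q^Xf=\int_0^\cdot\nabla f(X_r)\,dr$ for $f\in C^1$ and, for every $q\in[1,\infty)$,
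\begin{equation}\label{eq:Q}
\|Q^Xf\|_{C^{(1+\alpha)/2}([0,1];L_q(\Omega))}\les\|f\|_{C^\alpha}.
\end{equation}
\end{proposition}

By Kolmogorov's criterion, $Q^X$ is then bounded from $C^{\alpha+}$ to $L_q(\Omega;C^{\alpha'}([0,1]))$ for all $\alpha'<(1+\alpha)/2$. Let $Q$ be the matrix-valued process whose $\ell$-th row is $Q^Xb^{(\ell)}$. Equation \eqref{eq:V} is interpreted as
\begin{equation}\label{eq:Young}
V_t=\int_0^tdQ_r\,V_r+\int_0^t\big(\nabla\sigma(X_r)V_r\big)\,dB_r+\int_0^t\Sigma(X_r)\,dW_r,
\end{equation}
where the first integral is a Young integral.

\begin{definition}\label{def:Young}
A tuple $(X,V,B,W)$ on a filtered probability space solves the system \eqref{sde}, \eqref{eq:Young} if
\begin{enumerate}[(i)]
\item $(X,B)$ solves \eqref{sde}, and $W$ is an $\R^{d\times d}$-valued Brownian motion of the filtration, independent of $(X,B)$;
\item $V$ is adapted, has paths in $C^\beta$ for some $\beta>(1-\alpha)/2$, and satisfies \eqref{eq:Young}.
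\end{enumerate}
\end{definition}

Laws of such tuples are taken on $\mathcal C=C([0,1];\R^d)^3\times C([0,1];\R^{d\times d})$.

\begin{theorem}\label{thm:wpH}
Under Assumptions \ref{asn:sigma} and \ref{asn:Holder}, the system \eqref{sde}, \eqref{eq:Young} has a solution, and all its solutions have the same law $\mu$.
\end{theorem}

\begin{theorem}\label{thm:cltH}
Under Assumptions \ref{asn:sigma} and \ref{asn:Holder}, for any solution of \eqref{sde}, the laws of $(X,V^n,B,W^n)$ converge weakly to $\mu$.
\end{theorem}

\section{Formulation and main results for Sobolev and bounded drift}\label{sec:bounded}

In \cite[Section 3]{CLT} the drift is bounded and lies in $W^\alpha_m(\R^d;\R^d)$ for some $\alpha>0$ and $m\ge1$. We keep only the first condition. The proofs are in Section \ref{sec:proofBounded}.

\begin{assumption}\label{asn:bounded}
The drift $b$ is bounded and Borel measurable.
\end{assumption}

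Consider, componentwise, the equation
\begin{equation}\label{pde}
\D_tu+L_0u+b\cdot\nabla u=\theta u-b,\qquad u(1,\cdot)=0 .
\end{equation}
Lemma \ref{lem:u} gives a solution $u\in W^{1,2}_{2p,\mathrm{loc}}$, which for Sobolev drifts is the one used in \cite{CLT}. Both $u$ and $\nabla u$ are continuous, and $|\nabla u|\le1/2$ for all large $\theta$. Fix any such $\theta$ and set
\[
\Phi(t,x)=x+u(t,x),\qquad S=(\nabla\Phi)\sigma,\qquad G_t=\nabla\Phi(t,X_t)=I+\nabla u(t,X_t).
\]
The processes $G$ and $G^{-1}$ are bounded and continuous. The transformed limit equation is
\begin{equation}\label{eq:Zv}
G_tV_t=\theta\int_0^t\nabla u(r,X_r)V_r\,dr+\int_0^t\big(\nabla S(r,X_r)V_r\big)\,dB_r+\int_0^tG_r\Sigma(X_r)\,dW_r .
\end{equation}

\begin{definition}
A tuple $(X,V,B,W)$ solves the system \eqref{sde}, \eqref{eq:Zv} if Definition \ref{def:Young}(i) holds and $V$ is a continuous adapted process satisfying \eqref{eq:Zv}.
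\end{definition}

\begin{theorem}\label{thm:wpB}
Under Assumptions \ref{asn:sigma} and \ref{asn:bounded}, the system \eqref{sde}, \eqref{eq:Zv} has a solution, and all its solutions have the same law $\tilde\mu$.
\end{theorem}

\begin{theorem}\label{thm:cltB}
Under Assumptions \ref{asn:sigma} and \ref{asn:bounded}, for any solution of \eqref{sde}, the laws of $(X,V^n,B,W^n)$ converge weakly to $\tilde\mu$.
\end{theorem}

\begin{remark}
In the arXiv version of \cite{CLT}, the left side of \eqref{eq:Zv} is printed with $I-\nabla u$. This is a sign slip: with $u$ given by \eqref{pde}, It\^o's formula produces the term called $J^0$ there with the opposite sign. Proposition \ref{prop:equiv} confirms that $I+\nabla u$ is the choice that agrees with \eqref{eq:V} for smooth $b$.
\end{remark}

\begin{remark}
Theorem \ref{thm:cltB} includes the endpoint $\alpha=0$, which is left open at the end of \cite[Section 2]{CLT}. The moment bounds on $V^n$ that \cite{CLT} obtains as an intermediate step are not needed here, and we do not recover them.
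\end{remark}

\section{Quadrature estimates}\label{sec:quad}

Assumptions \ref{asn:sigma} and \ref{asn:bounded} are in force in this section and the next. Since the coefficients are bounded, $X^n=\OP$, and for each $q<\infty$,
\begin{equation}\label{eq:step}
\|X^n_r-X^n_{\kappa(r)}\|_{L_q(\Omega)}\les\sqrt h .
\end{equation}
Both $X$ and $X^n$ are uniformly elliptic It\^o processes. Krylov's estimate \ref{F:Krylov}, applied to $|F|^2$, therefore gives
\begin{equation}\label{eq:Krylov}
\E\int_0^1\big(|F(r,X_r)|^2+|F(r,X^n_r)|^2\big)\,dr\les\|F\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:IT}
For $\psi\in\LL_p$,
\[
\E\sup_{t\le1}\Big|\int_0^t\psi(r,X^n_r)\,dr\Big|\les\|\psi\|_{\WW^{-1}_p}+\sqrt h\,\|\psi\|_p .
\]
\end{lemma}

\begin{proof}
Let $v=\cT\psi\in W^{1,2}_p$ solve $(\D_t+L_0)v=-\psi$, $v(1,\cdot)=0$; see \ref{F:Lp}. By It\^o's formula, the integral equals
\[
v(0,x_0)-v(t,X^n_t)+\int_0^t\nabla v(r,X^n_r)\,dX^n_r+\frac12\int_0^t\big(a(X^n_{\kappa(r)})-a(X^n_r)\big):\nabla^2v(r,X^n_r)\,dr .
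\]
By the Doob and Cauchy--Schwarz inequalities, \eqref{eq:step} and \eqref{eq:Krylov}, its expected supremum is $\les\|v\|_\infty+\|\nabla v\|_p+\sqrt h\|\nabla^2v\|_p$. The last term is $\les\sqrt h\|\psi\|_p$ by \ref{F:Lp}.

For the first two terms, put $F_0=(1-\Delta)^{-1}\psi$ and $F_j=-\D_jF_0$. These functions lie in $\WW^1_p$, their $\LL_p$ norms are $\les\|\psi\|_{\WW^{-1}_p}$, and $\psi=F_0+\D_jF_j$. Differentiating the equation for $\cT F_j$, which is justified by applying \ref{F:Lp} to difference quotients, gives
\[
v=\cT F_0+\D_j\cT F_j-\tfrac12\cT\big(\D_ja:\nabla^2\cT F_j\big).
\]
Since $p>d+2$, \ref{F:Lp} now yields $\|v\|_\infty+\|\nabla v\|_p\les\sum_{j=0}^d\|F_j\|_p\les\|\psi\|_{\WW^{-1}_p}$.
\end{proof}

Next we record that one step of the scheme is nearly symmetric. Let $k_s(z;x,\cdot)$ be the density of $x+sb(z)+\sigma(z)B_s$, and put $k_s(x,y)=k_s(x;x,y)$. Let $\gamma_s$ be the centred Gaussian density with covariance $\Lambda sI$. For a large enough constant $\Lambda$ and all $s\in(0,1]$,
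\begin{equation}\label{eq:Gauss}
k_s(z;x,y)\les\gamma_s(y-x),\qquad
|k_s(z;x,y)-k_s(y,x)|\les\big(\sqrt s+|x-z|\big)\gamma_s(y-x).
\end{equation}
Indeed, let $\mathsf n(A,\cdot)$ be the centred Gaussian density with covariance $A$, and let $\zeta=(y-x)/\sqrt s$. As $\mathsf n(A,\cdot)$ is even, the two kernels are
\[
s^{-d/2}\mathsf n\big(a(z),\zeta-\sqrt s\,b(z)\big)\qquad\text{and}\qquad s^{-d/2}\mathsf n\big(a(y),\zeta+\sqrt s\,b(y)\big).
\]
On the segment between these two arguments, $\mathsf n$ and its first derivatives are $\les e^{-c|\zeta|^2}$ for some $c>0$. The segment has length $\les|x-z|+\sqrt s(1+|\zeta|)$, and \eqref{eq:Gauss} follows.

For the rest of this section, $s$ stands for $r-\kappa(r)$, which lies in $(0,h)$ for almost every $r$. For Borel functions $H(r,x,y)$ and $f(r,x)$, set
\begin{gather*}
\vn{H}_q^q=\int_0^1\!\!\iint|H(r,x,y)|^q\,\gamma_s(y-x)\,dx\,dy\,dr,\\
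H^{\mathrm{sym}}(r,x,y)=H(r,x,y)+H(r,y,x),\qquad \delta f(r,x,y)=f(r,y)-f(r,x).
\end{gather*}
For $q\in[1,\infty)$ we have
\begin{equation}\label{eq:delta}
\vn{\delta f}_q\les\sqrt h\,\|\nabla f\|_q\quad\text{if }f\in\WW^1_q,\qquad
\lim_{n\to\infty}\vn{\delta f}_q=0\quad\text{if }f\in\LL_q .
\end{equation}
The first claim follows from $\|f(r,\cdot+z)-f(r,\cdot)\|_{L_q}\le|z|\,\|\nabla f(r,\cdot)\|_{L_q}$. The second follows from the first by density, since $\vn{\delta f}_q\le2\|f\|_q$.

\begin{lemma}\label{lem:sym}
If $\vn{H}_p<\infty$, then
\[
\E\sup_{h\le t\le1}\Big|\int_h^tH(r,X^n_{\kappa(r)},X^n_r)\,dr\Big|\les\sqrt h\,\vn{H}_p+\vn{H^{\mathrm{sym}}}_p .
\]
\end{lemma}

\begin{proof}
Define
\begin{gather*}
\psi(r,x)=\int H(r,x,y)k_s(x,y)\,dy,\qquad
\tilde\psi(r,w)=\int\psi(r,x)k_{h-s}(x,w)\,dx,\\
\Gamma(r,w)=\Big(\iint|H(r,x,y)|^2\gamma_{h-s}(x-w)\gamma_s(y-x)\,dx\,dy\Big)^{1/2}.
\end{gather*}
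By \eqref{eq:Gauss} and Jensen's inequality, all three have $\LL_p$ norm $\les\vn H_p$.

\emph{Step 1: replacing the integrand by $\tilde\psi(r,X^n_{r-h})$.}
Let $\Theta_r=H(r,X^n_{\kappa(r)},X^n_r)$. Given $\cF_{r-h}$, the pair $(X^n_{\kappa(r)},X^n_r)$ has density $(x,y)\mapsto k_{h-s}(z;w,x)k_s(x,y)$, where $w=X^n_{r-h}$ and $z=X^n_{\kappa(r-h)}$. Hence, by \eqref{eq:Gauss},
\begin{equation}\label{eq:cond}
\E(\Theta_r^2|\cF_{r-h})\les\Gamma(r,w)^2,\qquad
|\E(\Theta_r|\cF_{r-h})-\tilde\psi(r,w)|\les\big(\sqrt h+|w-z|\big)\Gamma(r,w).
\end{equation}
Put $\eta_r=\Theta_r-\E(\Theta_r|\cF_{r-h})$ and $\xi_i=\int_{ih}^{(i+1)h}\eta_r\,dr$ for $1\le i<n$. Then $\xi_i$ is $\cF_{(i+1)h}$-measurable and $\E(\xi_i|\cF_{(i-1)h})=0$. So the $\xi_i$ with even $i$ are martingale differences, and so are those with odd $i$. Doob's inequality, the first bound in \eqref{eq:cond}, and \eqref{eq:Krylov} give
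\[
\E\sup_t\Big|\int_h^t\eta_r\,dr\Big|^2\les\sum_i\E\Big(\int_{ih}^{(i+1)h}|\eta_r|\,dr\Big)^2\le h\,\E\int_h^1\Theta_r^2\,dr\les h\vn H_p^2 ,
\]
where the sum also dominates the last, incomplete step. The second bound in \eqref{eq:cond} is integrated using Cauchy--Schwarz, \eqref{eq:step} and \eqref{eq:Krylov}. Together,
\[
\E\sup_t\Big|\int_h^t\big(\Theta_r-\tilde\psi(r,X^n_{r-h})\big)\,dr\Big|\les\sqrt h\,\vn H_p .
\]
By Lemma \ref{lem:IT}, applied to $\mathbf 1_{r\le1-h}\,\tilde\psi(r+h,\cdot)$, it remains to show that
\begin{equation}\label{eq:neg}
\|\tilde\psi\|_{\WW^{-1}_p}\les\sqrt h\,\vn H_p+\vn{H^{\mathrm{sym}}}_p .
\end{equation}

\emph{Step 2: symmetrisation.}
Take $\phi$ with $\|\phi\|_{\WW^1_{p'}}\le1$. We suppress the argument $r$ and integrate over $r,x,y$. Exchanging $x$ and $y$ gives
\[
2\langle\psi,\phi\rangle=\int H(x,y)\big[k_s(x,y)\phi(x)-k_s(y,x)\phi(y)\big]+\int H^{\mathrm{sym}}(x,y)\,k_s(y,x)\phi(y).
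\]
By \eqref{eq:Gauss} with $z=x$, the square bracket is $\les(|\delta\phi(x,y)|+\sqrt h|\phi(y)|)\gamma_s(y-x)$ in absolute value. H\"older's inequality and \eqref{eq:delta} thus bound $|\langle\psi,\phi\rangle|$ by the right side of \eqref{eq:neg}. Finally, since $k_{h-s}(x,\cdot)$ has integral one,
\[
|\langle\tilde\psi-\psi,\phi\rangle|=\Big|\int\psi(x)\,k_{h-s}(x,y)\,\delta\phi(x,y)\Big|\les\sqrt h\,\|\psi\|_p ,
\]
because the first claim in \eqref{eq:delta} also holds with $\gamma_{h-s}$ in place of $\gamma_s$. This proves \eqref{eq:neg}.
\end{proof}

From now on we write $\Delta^n_rf=f(X^n_r)-f(X^n_{\kappa(r)})$.

\begin{proposition}\label{prop:quad}
Let $f\in C^0(\R^d)$ and $g\in\LL_{2p,\mathrm{loc}}$, and suppose that at least one of them belongs to $\WW^1_{2p,\mathrm{loc}}$. Then
\[
\sqrt n\int_0^\cdot g(r,X^n_r)\,\Delta^n_rf\,dr=\oP .
\]
\end{proposition}

\begin{proof}
Since $X^n=\OP$, we may multiply $f$ and $g$ by a smooth cutoff and drop ``loc''. By Cauchy--Schwarz and \eqref{eq:Krylov}, the interval $[0,h]$ contributes $\les\|f\|_{C^0}\|g\mathbf 1_{r\le h}\|_p\to0$ in $L_1(\Omega)$. On $[h,1]$ apply Lemma \ref{lem:sym} to $H=g(r,y)\,\delta f$. By \eqref{eq:product}, H\"older's inequality and \eqref{eq:delta},
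\[
\vn H_p\le\|g\|_{2p}\vn{\delta f}_{2p}=o(1),\qquad
\vn{H^{\mathrm{sym}}}_p\le\vn{\delta g}_{2p}\vn{\delta f}_{2p}=o(\sqrt h).\qedhere
\]
\end{proof}

\section{Proof of main results for Sobolev and bounded $b$}\label{sec:proofBounded}

\begin{proof}[Proof of Theorem \ref{thm:wpB}]
Take any $(X,B,W)$ as in Definition \ref{def:Young}(i). Define a matrix-valued continuous semimartingale $A$ by $A_0=0$ and
\[
dA_t\,z=\theta\,\nabla u(t,X_t)G_t^{-1}z\,dt+\big(\nabla S(t,X_t)G_t^{-1}z\big)\,dB_t,\qquad z\in\R^d .
\]
This makes sense by \eqref{eq:Krylov}, since $\nabla S\in\LL_{p,\mathrm{loc}}$. With $Z=GV$ and $U=\int_0^\cdot G\,\Sigma(X)\,dW$, equation \eqref{eq:Zv} reads
\begin{equation}\label{eq:lin}
Z_t=U_t+\int_0^tdA_r\,Z_r .
\end{equation}
By \ref{F:lin}, this has a continuous adapted solution for every continuous adapted $U$. Let $J=I+\int_0^\cdot dA\,J$. The product rule and the equation for $J^{-1}$ in \ref{F:lin} give $d\big(J^{-1}(Z-U)\big)=-d(J^{-1})\,U$, that is,
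\begin{equation}\label{eq:voc}
Z_t=U_t-J_t\int_0^td(J^{-1})_r\,U_r .
\end{equation}
The process $X$ is a fixed Borel function of $B$, hence so are $G$, $A$ and $J$. The integrals in $U$ and in \eqref{eq:voc} are limits in probability of Riemann sums. The law of $(B,W)$ therefore determines that of $(X,V,B,W)$.
\end{proof}

For the convergence we need two standard lemmas.

\begin{lemma}\label{lem:Gronwall}
Let $Z^n=U^n+\int_0^\cdot f^n_r\,dr+\int_0^\cdot g^n_r\,dB_r$, where $U^n$ is continuous and adapted, and $|f^n|+|g^n|\le K^n|Z^n|$ with $K^n$ progressively measurable. If $U^n=\OP$ and $\int_0^\cdot|K^n_r|^2dr=\OP$, then $Z^n=\OP$.
\end{lemma}

\begin{proof}
Let $Y=Z^n-U^n$ and $c>0$. Until $|U^n|$ reaches $c$, the drift of $|Y|^2$ satisfies
\[
2Y\cdot f^n+|g^n|^2\le|Y|^2+|K^n|^2|Z^n|^2\le(1+2|K^n|^2)(|Y|^2+c^2).
\]
Stopped at that time, $(|Y_t|^2+c^2)\exp\big(-\int_0^t(1+2|K^n_r|^2)\,dr\big)$ is a nonnegative local supermartingale started at $c^2$. It exceeds $c^2/\eps$ with probability at most $\eps$. Take $c$ large and $\eps$ small.
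\end{proof}

\begin{lemma}\label{lem:lin}
For a continuous $w\in\WW^1_{p,\mathrm{loc}}$ put, with $0/0=0$,
\[
R^n_r(w)=\frac{|w(r,X_r)-w(r,X^n_r)-\nabla w(r,X_r)(X_r-X^n_r)|}{|X_r-X^n_r|}.
\]
Then $\int_0^\cdot R^n_r(w)^2\,dr$ is $\OP$. If $X-X^n=\oP$, it is $\oP$.
\end{lemma}

\begin{proof}
After a cutoff, $w\in\WW^1_p$. By \ref{F:max} and \eqref{eq:Krylov}, $\E\int_0^1R^n_r(w)^2\,dr\les\|\nabla w\|_p^2$, which gives the first claim. Since $R^n$ is subadditive in $w$, this bound also reduces the second claim to smooth compactly supported $w$. For those, $R^n_r(w)\le\|\nabla^2w\|_\infty|X_r-X^n_r|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cltB}]
\emph{Step 1: the error equation.}
Let $Z^n_t=\sqrt n\,(\Phi(t,X_t)-\Phi(t,X^n_t))$. As $|\nabla u|\le1/2$, we have $|V^n|\le2|Z^n|$. Equation \eqref{pde} says that $(\D_t+L_0+b\cdot\nabla)\Phi=\theta u$, so It\^o's formula gives
\begin{equation}\label{eq:Zn}
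Z^n_t=U^n_t+\theta\sqrt n\int_0^t\big(u(r,X_r)-u(r,X^n_r)\big)\,dr+\sqrt n\int_0^t\big(S(r,X_r)-S(r,X^n_r)\big)\,dB_r ,
\end{equation}
where, with $\nabla\Phi$ and $\nabla^2u$ evaluated at $(r,X^n_r)$,
\[
U^n_t=\sqrt n\int_0^t\nabla\Phi\,\Delta^n_rb\,dr+\frac{\sqrt n}2\int_0^t\Delta^n_ra:\nabla^2u\,dr+\sqrt n\int_0^t\nabla\Phi\,\Delta^n_r\sigma\,dB_r .
\]
The first two terms are $\oP$ by Proposition \ref{prop:quad}; the weakly differentiable factor is $\nabla\Phi$ in the first and $a$ in the second. Since $\nabla\sigma$ is Lipschitz,
\[
\Delta^n_r\sigma=\big(\D_j\sigma\,\sigma^{(j,k)}\big)(X^n_{\kappa(r)})\,\big(B^{(k)}_r-B^{(k)}_{\kappa(r)}\big)+O\big(h+|X^n_r-X^n_{\kappa(r)}|^2\big).
\]
By \eqref{eq:step} and It\^o's isometry, it follows that
\begin{equation}\label{eq:Un}
U^n=\int_0^\cdot\nabla\Phi(r,X^n_r)\,\Sigma(X^n_{\kappa(r)})\,dW^n_r+\oP=\OP .
\end{equation}

\emph{Step 2: linearisation.}
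By Lemma \ref{lem:lin}, we may apply Lemma \ref{lem:Gronwall} to \eqref{eq:Zn} with $K^n_r=\theta+2|\nabla S(r,X_r)|+2R^n_r(S)$. Hence $V^n=\OP$, and so $X-X^n=\oP$. This allows three replacements, each with an error $\oP$.
\begin{itemize}
\item $Z^n$ may be replaced by $GV^n$, because $\nabla u$ is continuous.
\item The last two terms of \eqref{eq:Zn} may be replaced by $\int_0^\cdot dA\,GV^n$. The errors in the integrands are at most $\theta R^n(u)|V^n|$ and $R^n(S)|V^n|$, and their $L_2(0,1)$ norms tend to zero in probability by Lemma \ref{lem:lin}.
\item The integrand in \eqref{eq:Un} may be replaced by $G_r\Sigma(X_r)$. The difference is bounded and tends to zero in probability, and $\sqrt n\,|B_r-B_{\kappa(r)}|$ is bounded in $L_4(\Omega)$, so It\^o's isometry and Cauchy--Schwarz apply.
\end{itemize}
Thus $GV^n$ solves \eqref{eq:lin} with $U$ replaced by a continuous adapted process
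\[
\bar U^n=\int_0^\cdot G_r\Sigma(X_r)\,dW^n_r+\oP ,
\]
and \eqref{eq:voc} gives
\begin{equation}\label{eq:Vn}
V^n_t=G_t^{-1}\Big(\bar U^n_t-J_t\int_0^td(J^{-1})_r\,\bar U^n_r\Big).
\end{equation}

\emph{Step 3: the limit.}
By \ref{F:KP}, $(B,W^n)\Rightarrow(B,W)$. The continuous process $\Xi=(X,G,G^{-1},J,J^{-1})$ is a Borel function of $B$ that does not depend on $n$. Approximating it in probability by continuous functions of $B$, we get $(\Xi,B,W^n)\Rightarrow(\Xi,B,W)$. Now apply the convergence of stochastic integrals in \ref{F:KP} twice. With integrator $W^n$, it shows that $\bar U^n\Rightarrow U$ jointly with these processes. With integrator $J^{-1}$, it shows that \eqref{eq:Vn} converges jointly to $G^{-1}Z$, where $Z$ is given by \eqref{eq:voc}. This is the solution $V$ of \eqref{eq:Zv}.
\end{proof}

\section{Proof of main results for H\"older $b$}\label{sec:proofHolder}

Assumptions \ref{asn:sigma} and \ref{asn:Holder} are now in force. The scheme plays no further role: we only have to construct $Q$ and show that the two limit equations are the same.

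\begin{proof}[Proof of Proposition \ref{prop:Q}]
Let $f\in C^\infty$ and $0\le s<t\le1$. Let $v$ solve $(\D_r+L_0)v=-f$ on $[0,t]$ with $v(t,\cdot)=0$; it is a time shift of the solution with terminal time $1$. By \ref{F:Schauder}, on $[s,t]\times\R^d$,
\[
|\nabla v|\les(t-s)^{(1+\alpha)/2}\|f\|_{C^\alpha},\qquad|\nabla^2v|\les(t-s)^{\alpha/2}\|f\|_{C^\alpha}.
\]
Differentiate the equation and apply It\^o's formula to $\D_jv(r,X_r)$:
\[
\int_s^t\D_jf(X_r)\,dr=\D_jv(s,X_s)+\int_s^t\nabla\D_jv(r,X_r)\,dX_r-\frac12\int_s^t(\D_ja:\nabla^2v)(r,X_r)\,dr .
\]
The Burkholder--Davis--Gundy inequality gives \eqref{eq:Q} for $f\in C^\infty$. By density and Kolmogorov's criterion, the map extends uniquely to $C^{\alpha+}$. If $f\in C^1$, its mollifications converge in $C^\alpha$ and their gradients converge in $\LL_{p,\mathrm{loc}}$, so \eqref{eq:Krylov} shows that $Q^Xf=\int_0^\cdot\nabla f(X_r)\,dr$.
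\end{proof}

Fix $(X,B,W)$ as in Definition \ref{def:Young}(i), and exponents $\alpha'\in(1/2,(1+\alpha)/2)$ and $\beta\in(1-\alpha',1/2)$. Let $\cD$ be the class of processes $Y=M+P$, where $M$ is an It\^o integral of a continuous adapted process against $(B,W)$, and $P$ is adapted with paths in $C^{\alpha'}$. Such processes have paths in $C^\beta$, and $[Y,Y']=[M,M']$ because $\alpha'>1/2$. For $K\in\cD$, we define $\int K\,dY\in\cD$ as the It\^o integral against $M$ plus the Young integral against $P$.

This integral is associative, and It\^o's formula for smooth functions holds in $\cD$ in its usual form. This is a special case of F\"ollmer's calculus \cite{Fol}. To check the formula directly, replace $P_t$ by the adapted Lipschitz process $\eps^{-1}\int_{t-\eps}^tP_{r\vee0}\,dr$, which converges to $P$ in every H\"older norm of order below $\alpha'$. Then apply the classical formula and let $\eps\to0$ using \ref{F:Young}. In particular, $\cD$ is closed under smooth maps.

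\begin{lemma}\label{lem:G}
The function $\nabla^2u$ is continuous, $G$ and $G^{-1}$ belong to $\cD$, and
\begin{equation}\label{eq:G}
dG^{(\ell,j)}=-(G\,dQ)^{(\ell,j)}+\big(\theta\,\D_ju^{(\ell)}-\tfrac12\D_ja:\nabla^2u^{(\ell)}\big)\,dt+\D_{j\rho}u^{(\ell)}\sigma^{(\rho,i)}\,dB^{(i)},
\end{equation}
where all functions are evaluated at $(t,X_t)$.
\end{lemma}

\begin{proof}
By \ref{F:Schauder} and the uniqueness in Lemma \ref{lem:u}, $u\in C^{1+\alpha/2,2+\alpha}$. Take $b_m\in C^\infty$ with $b_m\to b$ in $C^\alpha$, and let $u_m$ solve \eqref{pde} with $b_m$ in place of $b$. The $u_m$ are bounded in $C^{1+\alpha/2,2+\alpha}$, and
\[
(\D_t+L_0+b\cdot\nabla-\theta)(u-u_m)=-(I+\nabla u_m)(b-b_m),
\]
so $u_m\to u$ in that space. Consequently $G^m=I+\nabla u_m(\cdot,X)\to G$ in $C^\beta$ almost surely. By Proposition \ref{prop:Q}, $Q^m=\int_0^\cdot\nabla b_m(X_r)\,dr\to Q$ in $C^{\alpha'}$ in probability.

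Differentiating the equation for $u_m$ and applying It\^o's formula gives \eqref{eq:G} for $(u_m,G^m,Q^m)$, with the extra term $(b-b_m)\cdot\nabla\D_ju_m^{(\ell)}\,dt$. Let $m\to\infty$. The Young integral converges by \ref{F:Young}, and all other integrands converge uniformly. This proves \eqref{eq:G}, so $G\in\cD$. Since $|G-I|\le1/2$, also $G^{-1}\in\cD$.
\end{proof}

\begin{proposition}\label{prop:equiv}
The systems \eqref{sde}, \eqref{eq:Young} and \eqref{sde}, \eqref{eq:Zv} have the same solutions.
\end{proposition}

\begin{proof}
A solution $V$ of \eqref{eq:Young} lies in $\cD$, because the Young integral inherits the regularity of $Q$. For a solution of \eqref{eq:Zv} we have $GV\in\cD$, hence $V\in\cD$; in particular its paths are in $C^\beta$, and $\beta>(1-\alpha)/2$. So it suffices to compare the two equations for $V\in\cD$ with $V_0=0$.

Let $D$ and $\tilde D$ be the left side minus the right side in \eqref{eq:Young} and in \eqref{eq:Zv}, respectively. In the product rule $d(GV)=G\,dV+dG\,V+d[G,V]$, substitute \eqref{eq:G} and
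\[
dV=dQ\,V+(\nabla\sigma\,V)\,dB+\Sigma\,dW+dD .
\]
The two terms $G\,dQ\,V$ cancel, and the $dB$ terms add up to $(\nabla S\,V)\,dB$. Since $[B,W]=0$, the $\ell$-th component of $d[G,V-D]$ is
\[
\D_{k\rho}u^{(\ell)}\sigma^{(\rho,i)}\D_j\sigma^{(k,i)}V^{(j)}\,dt=\tfrac12\big(\D_ja:\nabla^2u^{(\ell)}\big)V^{(j)}\,dt,
\]
which cancels the corresponding term of $dG\,V$. What is left is
\[
\tilde D=\int_0^\cdot G\,dD+[G,D].
\]
So $D=0$ implies $\tilde D=0$. Conversely, if $\tilde D=0$, then $\int G\,dD$ has finite variation, and hence so does $D=\int G^{-1}G\,dD$. Therefore $[G,D]=0$, then $\int G\,dD=0$, and finally $D=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:wpH} and \ref{thm:cltH}]
By Proposition \ref{prop:equiv}, these follow from Theorems \ref{thm:wpB} and \ref{thm:cltB}, with $\mu=\tilde\mu$.
\end{proof}

\appendix
\section{Classical results}

Assumptions \ref{asn:sigma} and \ref{asn:bounded} are in force.

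\begin{enumerate}
\renewcommand{\theenumi}{(A\arabic{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\item\label{F:Ver} \emph{Well-posedness} \cite{Ver}. Equation \eqref{sde} has a strong solution, and pathwise uniqueness holds.

\item\label{F:Krylov} \emph{Krylov's estimate} \cite[Sections 2.3 and 2.10]{KrC}. Let $Y$ be an It\^o process in $\R^d$ with bounded coefficients and uniformly elliptic diffusion matrix. Then $\E\int_0^1|F(r,Y_r)|\,dr\le N\|F\|_{d+1}$, where $N$ depends only on $d$ and those bounds. It\^o's formula holds for $v(t,Y_t)$ if $v\in W^{1,2}_{p,\mathrm{loc}}$.

\item\label{F:Lp} \emph{$L_q$ theory} \cite[Section 5.2]{KrS}, \cite[Lemma II.3.3]{LSU}. Let $q\in(d+2,\infty)$, $\theta\ge0$, $f\in\LL_q$, and let $c_0,c_1$ be bounded and Borel. Then
\begin{equation}\label{eq:genpde}
(\D_t+L_0+c_1\cdot\nabla+c_0-\theta)v=-f,\qquad v(1,\cdot)=0,
\end{equation}
has a unique solution in $W^{1,2}_q$, and $\theta\|v\|_q+\|v\|_{W^{1,2}_q}\le N\|f\|_q$. The constant is independent of $\theta$ and depends on $c_0,c_1$ only through their bounds. For every $v\in W^{1,2}_q$, the functions $v,\nabla v$ are continuous, and $\|v\|_\infty+\|\nabla v\|_\infty\le\eps\|v\|_{W^{1,2}_q}+N_\eps\|v\|_q$ for all $\eps>0$.

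\item\label{F:Schauder} \emph{Schauder theory} \cite[Theorem IV.5.1]{LSU}. Let $\alpha\in(0,1)$, $c_0=0$, $c_1\in C^\alpha$ and $f\in C^{\alpha/2,\alpha}$. Then \eqref{eq:genpde} has a unique solution in $C^{1+\alpha/2,2+\alpha}$, of norm at most $N\|f\|_{C^{\alpha/2,\alpha}}$, with $N$ uniform over bounded sets of $c_1$. This norm controls $\nabla v$, $\nabla^2v$ and $\D_tv$ in $C^{\alpha/2,\alpha}$, and the $(1+\alpha)/2$-H\"older constant of $\nabla v$ in time. If $c_1,f\in C^\infty(\R^d)$, applying the estimate to difference quotients shows that $\nabla v\in C^{1+\alpha/2,2+\alpha}$, since $\nabla a$ is Lipschitz.

\item\label{F:max} \emph{Maximal function} (see \cite{Haj}). The Hardy--Littlewood operator $\mathcal M$ is bounded on $L_p(\R^d)$. For continuous $w\in W^1_p(\R^d)$ and all $x\ne y$,
\[
|w(x)-w(y)|\le N|x-y|\big(\mathcal M|\nabla w|(x)+\mathcal M|\nabla w|(y)\big).
\]

\item\label{F:lin} \emph{Linear equations} \cite[Sections V.3 and V.9]{Pro}. Let $A$ be a continuous matrix-valued semimartingale and $U$ a continuous adapted process. Then \eqref{eq:lin} has a unique continuous adapted solution. The solution of $J=I+\int_0^\cdot dA\,J$ is invertible, and $d(J^{-1})=-J^{-1}(dA-d[A,A])$, where $[A,A]^{(i,j)}=[A^{(i,k)},A^{(k,j)}]$.

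\item\label{F:KP} \emph{Weak convergence.} We have $(B,W^n)\Rightarrow(B,W)$, with $W$ a Brownian motion independent of $B$ \cite[Section 5]{JP}. Next, let $Y^n$ be continuous adapted processes and $M^n$ continuous semimartingales. Suppose that $[M^n]_1$ and the total variation of the drift of $M^n$ are bounded in probability. If $(Y^n,M^n)\Rightarrow(Y,M)$, then $(Y^n,M^n,\int Y^n\otimes dM^n)\Rightarrow(Y,M,\int Y\otimes dM)$ \cite[Theorem 2.2]{KP2}. Here $\Rightarrow$ is convergence in law for the uniform topology.

\item\label{F:Young} \emph{Young integral} \cite{You}. If $\alpha',\beta\in(0,1)$ and $\alpha'+\beta>1$, the Riemann--Stieltjes integral $(K,P)\mapsto\int_0^\cdot K\,dP$ is a continuous bilinear map $C^\beta\times C^{\alpha'}\to C^{\alpha'}$. It is associative: $\int K\,d(\int K'dP)=\int KK'\,dP$.
\end{enumerate}

The last lemma is also known; see for instance \cite[Section 3]{XXZZ}.

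\begin{lemma}\label{lem:u}
Let $\varrho_z(x)=(1+|x-z|^2)^{-d}$. Equation \eqref{pde} has exactly one solution with $\varrho_0u\in W^{1,2}_{2p}$. This class contains $W^{1,2}_q$ for all $q\in[2p,\infty]$. The functions $u,\nabla u$ are continuous, and $\|\nabla u\|_\infty\to0$ as $\theta\to\infty$.
\end{lemma}

\begin{proof}
The inclusion follows from H\"older's inequality, and the class does not change if $\varrho_0$ is replaced by $\varrho_z$. A function $u$ solves \eqref{pde} if and only if $v=\varrho_zu$ solves \eqref{eq:genpde} with $f=\varrho_zb$ and certain $c_0,c_1$. These are bounded uniformly in $z$, because $|\nabla\varrho_z|+|\nabla^2\varrho_z|\les\varrho_z$. So \ref{F:Lp} gives existence, uniqueness and continuity. It also gives $|\nabla u(t,z)|=|\nabla v(t,z)|\le N(\eps+N_\eps/\theta)$, uniformly in $t$ and $z$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AC} R.~Altmeyer and J.~Chorowski. Estimation error for occupation time functionals of stationary Markov processes. \emph{Stochastic Process. Appl.} 128 (2018). arXiv:1610.05225.

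\bibitem{BDG} O.~Butkovsky, K.~Dareiotis and M.~Gerencs\'er. Approximation of SDEs: a stochastic sewing approach. \emph{Probab. Theory Related Fields} 181 (2021), 975--1034.

\bibitem{CLT} K.~Dareiotis, M.~Gerencs\'er and K.~L\^e. A central limit theorem for the Euler method for SDEs with irregular drifts. arXiv:2309.16339 (2023).

\bibitem{DGL} K.~Dareiotis, M.~Gerencs\'er and K.~L\^e. Quantifying a convergence theorem of Gy\"ongy and Krylov. \emph{Ann. Appl. Probab.} 33 (2023), 2291--2323.

\bibitem{Davie} A.~M.~Davie. Uniqueness of solutions of stochastic differential equations. \emph{Int. Math. Res. Not.} (2007), rnm124.

\bibitem{FGP} F.~Flandoli, M.~Gubinelli and E.~Priola. Well-posedness of the transport equation by stochastic perturbation. \emph{Invent. Math.} 180 (2010), 1--53.

\bibitem{Fol} H.~F\"ollmer. Calcul d'It\^o sans probabilit\'es. \emph{S\'eminaire de Probabilit\'es XV}, Lecture Notes in Math. 850, Springer, 1981, 143--150.

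\bibitem{Haj} P.~Haj\l asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{JP} J.~Jacod and P.~Protter. Asymptotic error distributions for the Euler method for stochastic differential equations. \emph{Ann. Probab.} 26 (1998), 267--307.

\bibitem{KV} C.~Kipnis and S.~R.~S.~Varadhan. Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. \emph{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{KrC} N.~V.~Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{KrS} N.~V.~Krylov. \emph{Lectures on Elliptic and Parabolic Equations in Sobolev Spaces}. Amer. Math. Soc., 2008.

\bibitem{KP1} T.~G.~Kurtz and P.~Protter. Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs. In \emph{Stochastic Analysis}, Academic Press, 1991, 331--346.

\bibitem{KP2} T.~G.~Kurtz and P.~Protter. Weak limit theorems for stochastic integrals and stochastic differential equations. \emph{Ann. Probab.} 19 (1991), 1035--1070.

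\bibitem{LSU} O.~A.~Lady\v zenskaja, V.~A.~Solonnikov and N.~N.~Ural'ceva. \emph{Linear and Quasi-linear Equations of Parabolic Type}. Amer. Math. Soc., 1968.

\bibitem{LL} K.~L\^e and C.~Ling. Taming singular stochastic differential equations: a numerical method. arXiv:2110.01343.

\bibitem{NS} A.~Neuenkirch and M.~Sz\"olgyenyi. The Euler--Maruyama scheme for SDEs with irregular drift: convergence rates via reduction to a quadrature problem. \emph{IMA J. Numer. Anal.} 41 (2021). arXiv:1904.07784.

\bibitem{Pro} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2004.

\bibitem{Ver} A.~Yu.~Veretennikov. On strong solutions and explicit formulas for solutions of stochastic integral equations. \emph{Mat. Sb.} 111 (1980), 434--452.

\bibitem{XXZZ} P.~Xia, L.~Xie, X.~Zhang and G.~Zhao. $L^q(L^p)$-theory of stochastic differential equations. \emph{Stochastic Process. Appl.} 130 (2020). arXiv:1908.01255.

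\bibitem{You} L.~C.~Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936), 251--282.

\bibitem{Zv} A.~K.~Zvonkin. A transformation of the phase space of a diffusion process that removes the drift. \emph{Mat. Sb.} 93 (1974), 129--149.

\end{thebibliography}
\end{document}
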